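# Energy current correlation in anharmonic long-range interacting systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study heat transfer in nonlinear lattices whose springs decay as $r^{-\delta}$ and whose neighboring particles exchange momenta at random. For harmonic springs, Tamaki and Saito computed the decay exponent $\beta$ of the energy current correlation. We prove three results for anharmonic springs, for which the model is no longer solvable. First, with a harmonic onsite potential and short-range anharmonicity of any strength, the anomalous exponent is exactly $\beta=\delta-1-d/2$ in dimensions $d=1,2,3$. Second, when all the springs of the pinned chain are anharmonic, the conductivity diverges if and only if $\delta\le5/2$. Third, weakly anharmonic momentum-conserving crystals in three dimensions have exactly $\beta=(\delta-2)/2$ for $3<\delta<4$. The exponents are obtained from matching upper and lower bounds on the Laplace transform of the correlation.

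## I. INTRODUCTION

In a long-range interacting lattice, the coupling between particles at distance $r$ falls off as $r^{-\delta}$. Heat conduction is governed by the equilibrium correlation of the total energy current,
$$C(t)\sim t^{-\beta}. \tag{1}$$
If $\beta\le1$, the Green–Kubo integral diverges and transport is anomalous. With short-range forces, the anomaly is associated with momentum conservation and low dimension [1]. Basile, Bernardin and Olla [2] made this precise for harmonic lattices with conservative noise, where $\beta=d/2$ without an onsite potential and $\beta=1+d/2$ with one.

Tamaki and Saito [3] solved the momentum-exchange model with long-range harmonic springs. They found $\beta=\delta-3/2$ for the pinned chain with $3/2<\delta<3$, and $\beta=(\delta-2)/2$ for unpinned lattices with $\max(2,d)<\delta<d+2$. The anomaly can therefore occur without momentum conservation, and in three dimensions. They left nonlinear dynamics as an open problem.

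Later analytical work on this model has kept the springs harmonic. Suda [4] derived fractional diffusion equations for the energy, and Andreucci *et al.* [5] treated long-range noise. For long-range spin systems, Nishikawa and Saito [6] analyzed the equal-time current correlation. For long-range Fermi–Pasta–Ulam (FPU) chains the evidence is numerical and the exponents are debated [7,8]. For short-range anharmonic lattices with momentum-conserving or similar noise, there are upper bounds [2] and, for exponential interactions, upper and lower bounds with different exponents [9].

In this paper we determine the exponent for anharmonic long-range lattices. The difficulty is that the anomaly is carried by long waves, which the noise damps only at the rate $\gamma k^2$. Anharmonicity could damp them faster. Table I summarizes what we prove.

| Onsite potential | Anharmonicity | Range | Result |
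|---|---|---|---|
| $k_0>0$ | short range, any strength | $\max(d,1+\frac d2)<\delta<2+\frac d2$ | $\beta=\delta-1-\frac d2$ |
| | | $\delta=2+\frac d2$ | logarithmic divergence |
| | | $\delta>\max(d,2+\frac d2)$ | bounded conductivity |
| $k_0>0$ | all springs, any strength | $d=1$, $\delta>\frac32$ | divergent iff $\delta\le\frac52$ |
| $k_0=0$ | nearest neighbor, weak | $d=3$, $3<\delta<4$ | $\beta=\frac{\delta-2}2$ |
| | | $d=2$, $2<\delta<3$ | same, up to a logarithm |

*TABLE I. Here $\beta$ means that the Laplace transform of $C(t)$ lies between two constant multiples of $\lambda^{\beta-1}$.*

We use the resolvent method of Refs. [10,11], which was applied to oscillator chains in Refs. [9,12]. Trial functions built from momenta and forces appear in Ref. [12]. What is new is a set of trial functions and estimates for which the two bounds agree.

Section II defines the model. Section III treats pinned systems, and Sec. IV treats momentum-conserving systems. Section V discusses the results and their limits. Three lemmas are proved in the appendices.

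## II. MODEL

### A. Long-range interacting anharmonic lattice

Let $\Lambda=(\mathbb Z/N\mathbb Z)^d$, with $N\ge5$ odd and $n=N^d$. Each site carries a scalar displacement $q_x$ and momentum $p_x$. Sums over $r$ run over $0<|r|_\infty<N/2$. The Hamiltonian is
$$H=\sum_x\frac{p_x^2+k_0q_x^2}{2}+\frac12\sum_{x,r}V_r(q_{x+r}-q_x),\qquad V_r(s)=\frac{K_rs^2}{2}+U_r(s), \tag{2}$$
where $K_r=|r|^{-\delta}$, $U_r\in C^4$ and $U_{-r}(s)=U_r(-s)$. We assume $\delta>\delta_0:=\max(d,1+d/2)$. The Kac factor of Ref. [3] then tends to a constant, and we omit it.

We write $\mathbb E$ for the canonical average at temperature $T$, with $k_{\rm B}=1$. With $\partial_x=\partial/\partial q_x$ and $F_x=\partial_xH$, integration by parts gives $\mathbb E[F_xG]=T\,\mathbb E\,\partial_xG$. Positive constants $c,C$ never depend on $N$ or $\lambda$.

#### 1. Momentum-nonconserving case

For $k_0>0$ we assume that, for some $c_0,\varepsilon,m>0$ and $\sigma>\delta_0$,
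$$V_r''\ge c_0K_r,\qquad |U_r^{(j)}(s)|\le\varepsilon|r|^{-\sigma}(1+|s|)^m\quad(1\le j\le4). \tag{3}$$
If $\sigma\le d+1$, we also assume that each $U_r$ is even. We may lower $\sigma$ so that $\sigma<d+2$. The constant $\varepsilon$ need not be small. For example, nearest-neighbor FPU springs $s^2/2+g_3s^3/3+g_4s^4/4$ with $g_3^2<3g_4$ satisfy (3) for every $\sigma$.

The Hessian $H''=(\partial_x\partial_yH)$ is at least $k_0$. Hence the Poincaré inequality [13]
$$\operatorname{Var}G\le\frac T{k_0}\sum_z\mathbb E|\partial_zG|^2 \tag{4}$$
holds, also conditionally on $q_0$. Since $k_0\sum_x q_x=\sum_xF_x$, we have $\mathbb Eq_x=0$. Gaussian concentration [13] then bounds every moment of $q_x$ uniformly in $N$.

#### 2. Momentum-conserving case

For $k_0=0$, displacements are defined modulo a common shift. We take $U_r=U$ for $|r|=1$ and $U_r=0$ otherwise. Here $U$ is even and $\sup|U^{(j)}|\le\varepsilon\le1/2$ for $j=2,3,4$.

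Let $\eta=\nabla q$ be the vector of nearest-neighbor differences, $\nabla^*$ the transpose of $\nabla$, and $\Omega$ the harmonic force matrix. Then $F=\Omega q+\nabla^*U'(\eta)$. Since $\nabla^*\nabla\le\Omega$, we have $(1-\varepsilon)\Omega\le H''\le(1+\varepsilon)\Omega$. The Brascamp–Lieb inequality [14] gives
$$\operatorname{Var}G\le2T\,\mathbb E|\Omega^{-1/2}\nabla_qG|^2\le2T\,\mathbb E|\nabla_\eta G|^2, \tag{5}$$
where the last form applies when $G$ is written as a function of $\eta$.

#### 3. Dispersion relation

We use $\hat a_k=n^{-1/2}\sum_xe^{ik\cdot x}a_x$ with $k\in(-\pi,\pi)^d$, and abbreviate $\int_k=n^{-1}\sum_k$. Define
$$\omega_k^2=k_0+\sum_rK_r(1-\cos k\cdot r),\quad \Phi_k=\frac12\sum_rr_1K_r\sin k\cdot r,\quad \ell_k=4\sum_{j=1}^d\sin^2\frac{k_j}2 . \tag{6}$$
For $\delta<d+2$ one has $\omega_k^2-k_0\asymp|k|^{\delta-d}$ uniformly in $N$.

### B. Momentum-exchange dynamics

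The generator is $\mathbb A+\gamma\mathbb S$ with $\gamma>0$, where
$$\mathbb A=\sum_x\Big(p_x\partial_x-F_x\frac{\partial}{\partial p_x}\Big),\qquad \mathbb Sf=\sum_{\{x,y\}:\,|x-y|=1}\big[f(q,p^{x|y})-f(q,p)\big], \tag{7}$$
and $p^{x|y}$ has $p_x$ and $p_y$ interchanged.

We use the scalar product $(f,g)=n^{-1}\mathbb E[fg]$. At finite $N$, $\mathbb A$ is skew-adjoint and $-\mathbb S$ is bounded and nonnegative. The generator therefore has the same domain as $\mathbb A$. This domain contains all our trial functions, which grow polynomially together with their first derivatives.

### C. Energy current

Each spring's energy is shared equally between its ends. Energy then flows from $x$ to $x+r$ at the rate $-\frac12(p_x+p_{x+r})V_r'(q_{x+r}-q_x)$. The total current in direction 1 is
$$J=p\cdot v,\qquad v_x=-\frac12\sum_rr_1V_r'(q_{x+r}-q_x). \tag{8}$$
We split $J=J_K+J_U$ into its harmonic and anharmonic parts. As in Ref. [3], we leave out the noise current, whose contribution to the conductivity is a constant [2].

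## III. ENERGY CURRENT CORRELATION

### A. Definition of the current correlation

Let
$$C_N(t)=(J,e^{t(\mathbb A+\gamma\mathbb S)}J),\qquad \widehat C_N(\lambda)=\int_0^\infty e^{-\lambda t}C_N(t)\,dt. \tag{9}$$
We write $\widehat C_-$ and $\widehat C_+$ for the lower and upper limits of $\widehat C_N$ as $N\to\infty$. The notation $\widehat C\asymp g$ means $cg\le\widehat C_-\le\widehat C_+\le Cg$ for small $\lambda$. In our normalization, the harmonic result of Ref. [3] is
$$\widehat C^0(\lambda)=T^2\int\frac{d^dk}{(2\pi)^d}\,\frac{\Phi_k^2}{\omega_k^2(\lambda+\gamma\ell_k)}. \tag{10}$$

### B. Laplace transform of $C_N(t)$

Put $\|f\|_\pm^2=(f,(\lambda-\gamma\mathbb S)^{\pm1}f)$. Since $\mathbb S$ acts on $p_x$ as the lattice Laplacian, any vector $a(q)$ satisfies
$$\|p\cdot a\|_\pm^2=T\int_k(\lambda+\gamma\ell_k)^{\pm1}\,\mathbb E|\hat a_k|^2. \tag{11}$$

Let $\psi$ solve $(\lambda-\mathbb A-\gamma\mathbb S)\psi=J$. Then $\widehat C_N=(J,\psi)=\|\psi\|_+^2$.

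If $g$ depends only on $q$, then $(g,J)=0$, so $(\mathbb Ag,\psi)=-(g,(\lambda-\gamma\mathbb S)\psi)$. Writing $J=\mathbb Ag+(J-\mathbb Ag)$ gives
$$\widehat C_N^{1/2}\le\|g\|_++\|J-\mathbb Ag\|_-. \tag{12}$$

For any trial function $f$ we have $(J,f)=(\psi,(\lambda-\gamma\mathbb S)f+\mathbb Af)$. The Cauchy–Schwarz inequality and $(f,\mathbb Af)=0$ give
$$\widehat C_N\ge\frac{(J,f)^2}{\|f\|_+^2+\|\mathbb Af\|_-^2}. \tag{13}$$

Two lemmas evaluate the norms that occur. Let $G_\beta(\lambda)$ equal $\lambda^{\beta-1}$ for $0<\beta<1$, $\ln(1/\lambda)$ for $\beta=1$, and $1$ for $\beta>1$. Put $\beta_\sigma=\sigma-1-d/2$.

**Lemma 1** (Appendix A). *Let $\delta_0<\sigma<d+2$.*

*(a) Let $c_r$ be random variables with $\mathbb E|c_r|^2\le|r|^{2-2\sigma}$. If $\sigma\le d+1$, assume also that $\mathbb E|\sum_{|r|>R}c_r|^2\le\sum_{|r|>R}|r|^{2-2\sigma}$ for all $R\ge0$. Then $\mathbb E|\sum_rc_r|^2\le C$, and $Y_k=\sum_rc_r(1-e^{ik\cdot r})$ satisfies*
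$$\int_{|k|\le\rho}\mathbb E|Y_k|^2\le C\rho^{2\beta_\sigma},\qquad\int_k\frac{\mathbb E|Y_k|^2}{\lambda+\gamma\ell_k}\le CG_{\beta_\sigma}(\lambda).$$

*(b) Let $\Phi^a$ be defined as in (6), with $K_r$ replaced by $a_r=a_{-r}\asymp|r|^{-\sigma}$. Then, in the limit $N\to\infty$, $\int_{|k|\le\rho}(\Phi^a_k)^2\asymp\rho^{2\beta_\sigma}$ for $\rho\le1$.*

For a matrix $M(q)$, let $Q[M]=\sum_{x,z}M_{xz}(p_xp_z-T\delta_{xz})$. For a vector $a$, let $\mathcal E^*(a)=\sum_k|\hat a_k|^2/(\lambda+\gamma\ell_k)$.

**Lemma 2** (Appendix B). *With a constant $C_d$ that depends only on $d$,*
$$\|Q[M]\|_-^2\le C_dT^2n^{-1}\,\mathbb E\Big[\sum_x\mathcal E^*(M_{x\,\cdot})+\mathcal E^*(\operatorname{diag}M)\Big].$$

In the rest of this section $k_0>0$.

### C. Upper bound

By (4), $\mathbb E|\hat q_k|^2\le T/k_0$. Hence $\|J_K\|_-^2\le(T^2/k_0)\int_k\Phi_k^2/(\lambda+\gamma\ell_k)$.

Write $J_U=p\cdot u$. Inserting it directly in (11) would give a spurious term of order $\lambda^{-1/2}$ in one dimension. We therefore take $g=q\cdot u-\mathbb E[q\cdot u]$. Differentiation gives $\partial_zg=u_z-w_z$, and so $J_U-\mathbb Ag=p\cdot w$, where
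$$w_x=\sum_rW_r(q_x,q_{x+r}),\qquad W_r(s,s')=-\tfrac12r_1(s+s')\,U_r''(s'-s). \tag{14}$$
Because $W_{-r}(s',s)=-W_r(s,s')$, we have $\sum_xw_x=0$, and hence $\mathbb Ew_x=0$. The same antisymmetry gives
$$\partial_z\hat w_k=n^{-1/2}e^{ik\cdot z}\sum_r(\partial_sW_r)(q_z,q_{z+r})\,(1-e^{ik\cdot r}).$$

We claim that Lemma 1(a) applies, up to a constant factor, to $c_r=\varphi_r(q_0,q_r)$, where $\varphi_r$ is any of $r_1U_r'(s'-s)$, $W_r$ or $\partial_sW_r$. The bound on $\mathbb E|c_r|^2$ follows from (3) and the moment bounds. If $\sigma\le d+1$, the potentials are even, so $\varphi_{-r}=-\varphi_r$. The Gibbs measure is then invariant under $x\to-x$, and $\sum_{|r|>R}c_r$ has conditional mean zero given $q_0$. The conditional form of (4) bounds its second moment by $C\sum_{|r|>R}|r|^{2-2\sigma}$. This proves the claim.

The first two choices of $\varphi_r$ show that $\mathbb Eu_z^2$ and $\mathbb Ew_z^2$ are bounded. By (4), $\|g\|_+^2\le C\lambda$. The third choice, with (4) and (11), gives $\|p\cdot w\|_-^2\le CG_{\beta_\sigma}$. Thus (12) yields
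$$\widehat C_N^{1/2}\le\Big[\frac{T^2}{k_0}\int_k\frac{\Phi_k^2}{\lambda+\gamma\ell_k}\Big]^{1/2}+C\,G_{\beta_\sigma}(\lambda)^{1/2}. \tag{15}$$

### D. Lower bound

Let $B_k$ be real and odd, and let $b$ be the antisymmetric matrix with entries $b(x-y)$, where $b(r)=\int_kB_k\sin k\cdot r$. We take
$$f=p\cdot bF.$$
Define $\tilde\omega_k$ and $\tilde\Phi_k$ by (6), with $K_r$ replaced by $\tilde K_r=\mathbb EV_r''(q_r-q_0)$. Integration by parts gives $\mathbb E[v_xF_y]=T\,\mathbb E\,\partial_yv_x$ and $\mathbb E[F_yF_z]=T\,\mathbb EH''_{yz}$. Therefore
$$(J,f)=T^2\int_kB_k\tilde\Phi_k,\qquad\|f\|_+^2=T^2\int_kB_k^2\,\tilde\omega_k^2(\lambda+\gamma\ell_k). \tag{16}$$

Next, $\mathbb Af=p\cdot bH''p-F\cdot bF$. The last term vanishes because $b$ is antisymmetric. The matrix $b\,\mathbb EH''$ is also antisymmetric, since it is a product of an odd and an even convolution. Finally, $b$ times any symmetric matrix has zero trace. Hence
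$$\mathbb Af=Q[M],\qquad M=b\,(H''-\mathbb EH'').$$
The onsite potential has dropped out. This is where we use that it is harmonic.

Let $\xi_{y,r}$ be $U_r''(q_{y+r}-q_y)$ minus its mean, and define
$$\Psi(k,k')=\sum_{r\ne0}|r|^{-\sigma}\min(1,|k||r|)\min(1,|k'||r|),\qquad D_k=\int_{k'}\frac{\Psi(k,k')^2}{\lambda+\gamma\ell_{k'}}. \tag{17}$$
The double Fourier transform of $M$ is
$$\hat M(k,k')=\frac{iB_k}{2n}\sum_{y,r}\xi_{y,r}\,e^{i(k+k')\cdot y}(e^{ik\cdot r}-1)(e^{ik'\cdot r}-1).$$
It has mean zero, and $q_z$ enters only through the springs attached to $z$. Thus (3) and (4) give $\mathbb E|\hat M(k,k')|^2\le C\varepsilon^2n^{-1}B_k^2\Psi(k,k')^2$. By Parseval's identity,
$$n^{-1}\,\mathbb E\sum_x\mathcal E^*(M_{x\,\cdot})\le C\varepsilon^2\int_kB_k^2D_k .$$

The diagonal is $m_x=M_{xx}=\sum_rb(r)\xi_{x,r}$. Since $\xi_{x+r,-r}=\xi_{x,r}$,
$$\hat m_\theta=\tfrac12n^{-1/2}\sum_{x,r}b(r)\,\xi_{x,r}\,e^{i\theta\cdot x}(1-e^{i\theta\cdot r}).$$
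We use (4) and $|b(r)|\le\int_k|B_k|\min(1,|k||r|)$ to get
$$\mathbb E|\hat m_\theta|^2\le C\varepsilon^2\Big(\int_k|B_k|\Psi(k,\theta)\Big)^2\le C\varepsilon^2\int_kB_k^2\Psi(k,\theta)^2 .$$

Lemma 2 now gives $\|\mathbb Af\|_-^2\le C_1\varepsilon^2T^2\int_kB_k^2D_k$, with $C_1$ independent of $\gamma$ and $\varepsilon$. Optimizing (13) over $B_k$, we obtain
$$\widehat C_N(\lambda)\ge T^2\int_k\frac{\tilde\Phi_k^2}{\tilde\omega_k^2(\lambda+\gamma\ell_k)+C_1\varepsilon^2D_k}. \tag{18}$$
This holds for every $N$ and every strength of anharmonicity. For $U_r=0$ it is the finite-size form of (10).

### E. Asymptotic behavior of current correlation

#### 1. Short-range anharmonicity

Suppose $\sigma>\max(d+1,2+d/2)$, which includes every finite-range anharmonicity. Then
$$\Psi(k,k')\le|k|\sum_{r\neq0}|r|^{1-\sigma}\min(1,|k'||r|)\le C|k||k'|^{\sigma-d-1}.$$
Since $|k'|^{2\sigma-2d-4}$ is integrable, $D_k\le C\ell_k/\gamma$. The anharmonic term in (18) thus has the same order in $k$ as the noise.

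**Theorem 1.** *Let $k_0>0$, assume (3) with $\sigma>\max(d+1,2+d/2)$, and put $\beta=\delta-1-d/2$. If $\beta>1$, then $\widehat C_+$ is bounded as $\lambda\to0$. If $\beta\le1$, then $\widehat C\asymp G_\beta$, and*
$$\frac1{1+C_2\varepsilon^2/\gamma^2}\le\liminf_{\lambda\to0}\frac{\widehat C_-}{\widehat C^0}\le\limsup_{\lambda\to0}\frac{\widehat C_+}{\widehat C^0}\le1, \tag{19}$$
*where $C_2$ depends only on $d,\sigma,m,k_0,T$.*

*Proof.* Since $\beta_\sigma>1$, the last term in (15) is bounded. If $\beta>1$, Lemma 1(a) with $c_r=r_1K_r$ and an exponent slightly above $\max(\delta_0,2+d/2)$ bounds the first term too.

Let $\beta\le1$. By Lemma 1(b), $\widehat C^0\asymp G_\beta\to\infty$. For each fixed $\rho$, the region $|k|\ge\rho$ contributes a bounded amount to (10), (15) and (18). Also $\omega_k^2$ and $\tilde\omega_k^2$ tend to $k_0$ as $k\to0$, uniformly in $N$. Both may therefore be replaced by $k_0$ to leading order, and (15) gives the upper bound in (19).

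The denominator in (18) is at most $\tilde\omega_k^2(\lambda+\gamma\ell_k)(1+C_2\varepsilon^2/\gamma^2)$. Since $|\tilde K_r-K_r|\le C|r|^{-\sigma}$, Lemma 1(a) shows that $\int_k(\tilde\Phi_k-\Phi_k)^2/(\lambda+\gamma\ell_k)$ is bounded. By the triangle inequality, replacing $\tilde\Phi$ by $\Phi$ changes the square root of the right side of (18) by a bounded amount. This gives the lower bound. ∎

So the exponent is exact for all $T,\gamma,\varepsilon$. The amplitude also approaches the harmonic one as $\varepsilon/\gamma\to0$.

#### 2. Long-range anharmonicity

Now let $d=1$ and $\sigma=\delta$. This includes $V_r(s)=|r|^{-\delta}(s^2/2+g_4s^4/4)$ for every $g_4>0$. Here $\tilde K_r\asymp K_r$, so Lemma 1(b) applies to $\tilde\Phi$.

For $\delta<2$ we have $\Psi\le C|k|^{\delta-1}$. For $2<\delta<3$ we have $\Psi\le C|k||k'|^{\delta-2}$, and the same bound with $k$ and $k'$ interchanged. Substitution in (17) gives
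$$D_k\le C\times\begin{cases}|k|^{2\delta-2}\lambda^{-1/2},&3/2<\delta<2,\\ k^2\lambda^{\delta-5/2},&2<\delta<5/2,\\ k^2\ln(2\pi/|k|),&\delta=5/2.\end{cases}$$

In the first two cases, restrict (18) to $|k|\le\rho$, with $\rho=\lambda^{3/(4\delta-4)}$ and $\rho=\lambda^{(7-2\delta)/4}$ respectively. The denominator is at most $C\lambda$ there, so $\widehat C_-\ge c\rho^{2\delta-3}/\lambda$. For $\delta=2$, use the first case with any $\sigma\in(3/2,2)$ in the bound on $D_k$. For $\delta=5/2$, the right side of (18) is at least $c\int_0^1\rho\,d\rho/[\lambda+\rho^2\ln(2\pi/\rho)]$. Together with (15) and Theorem 1, this proves the following.

**Theorem 2.** *Let $d=1$, $k_0>0$ and $\sigma=\delta>3/2$. Then $\widehat C_+$ is bounded for $\delta>5/2$. For $\delta\le5/2$, we have $\widehat C_+\le CG_{\delta-3/2}$ and*
$$\widehat C_-\ge c\times\begin{cases}\lambda^{-(5-2\delta)/(4\delta-4)},&3/2<\delta<2,\\ \lambda^{-a}\ \text{ for every }a<1/4,&\delta=2,\\ \lambda^{-(5-2\delta)^2/4},&2<\delta<5/2,\\ \ln\ln(1/\lambda),&\delta=5/2.\end{cases} \tag{20}$$
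*In particular, the conductivity diverges if and only if $\delta\le5/2$.*

#### 3. Time domain

The finite-time Green–Kubo conductivity is $\kappa_N(t)=T^{-2}\int_0^t(1-s/t)\,C_N(s)\,ds$.

**Corollary.** *If $\widehat C\asymp\lambda^{\beta-1}$ with $0<\beta<1$, then for large $t$,*
$$ct^{1-\beta}\le\liminf_N\kappa_N(t)\le\limsup_N\kappa_N(t)\le Ct^{1-\beta}.$$

*Proof.* Write $C_N(t)=\int_0^\infty\cos(\nu t)\,d\mu_N(\nu)$ with $\mu_N\ge0$. The masses $C_N(0)\le C\widehat C_+(\lambda_0)+C$ are bounded; in our two cases this follows directly from the estimates on $J_K$ and $J_U$. Any vague limit $\mu$ satisfies $\int\lambda(\lambda^2+\nu^2)^{-1}d\mu\asymp\lambda^{\beta-1}$.

The upper bound gives $\mu([0,\nu])\le C\nu^\beta$. Frequencies $\nu>A\lambda$ therefore contribute at most $CA^{\beta-2}\lambda^{\beta-1}$. For large fixed $A$, the lower bound then gives $\mu([0,A\lambda])\ge c\lambda^\beta$. Hence $\mu([0,\nu])\asymp\nu^\beta$ for small $\nu$, and $\int(1-\cos\nu t)(t\nu^2)^{-1}d\mu\asymp t^{1-\beta}$. This integral is the limit of $T^2\kappa_N(t)$ along the subsequence. ∎

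## IV. MOMENTUM-CONSERVING SYSTEMS IN HIGH DIMENSIONS

We now take $k_0=0$, $d\in\{2,3\}$ and $d<\delta<d+1$, and put $\beta=(\delta-2)/2$. In this section, constants are also independent of $\varepsilon$, and $N$ is large compared with $1/\lambda$. The quantity $L_\lambda=\int_k(\lambda+\gamma\ell_k)^{-1}$ is then $O(1)$ for $d=3$ and $O(\ln\lambda^{-1})$ for $d=2$.

### A. Trial function

The choice $p\cdot bF$ is no longer sharp, because $\omega_k\to0$ and the term $D_k$ dominates in (18). We start instead from the harmonic solution $p\cdot bq$ and cancel the anharmonic force with a corrector of Helffer–Sjöstrand type [15].

**Lemma 3** (Appendix C). *For small $\varepsilon$ there is a matrix $Z_{xe}(\eta)$, indexed by sites $x$ and edges $e$, such that*
$$\sum_x(F_xZ_{xe}-T\partial_xZ_{xe})=U'(\eta_e). \tag{21}$$
*The arrays $Z$, $\nabla_\eta Z$ and $\nabla_\eta^2Z$ are bounded entrywise by nonrandom arrays whose sums, with any one index held fixed, are at most $C\varepsilon$. The matrix $Z$ is even in $q$, and $Z\nabla$ is covariant under translations and under $x\to-x$.*

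Choose $B_k=\Phi_k/(\lambda+\gamma\ell_k)$ for $0<|k|\le\sqrt\lambda$, and $B_k=0$ otherwise. Set
$$f=p\cdot(bq-Z\zeta),\qquad\zeta=\nabla bq,\qquad\mathcal N=T^2\int_{k\neq0}\frac{B_k^2(\lambda+\gamma\ell_k)}{\omega_k^2}.$$
Lemma 1 and a dyadic decomposition give $\int_{0<|k|\le\rho}\Phi_k^2/\omega_k^2\le C\rho^{\delta-2}$, with a matching lower bound as $N\to\infty$. Hence $\mathcal N\asymp\lambda^{\beta-1}$.

### B. Current correlations

For $k\ne0$ we have $T/[(1+\varepsilon)\omega_k^2]\le\mathbb E|\hat q_k|^2\le2T/\omega_k^2$. The upper bound is (5). The lower bound follows from $\mathbb E[\hat q_k\hat F_{-k}]=T$ and the Cauchy–Schwarz inequality. Equations (5) and (11) and Lemma 3 now give
$$\|J_K\|_-^2\le C\mathcal N,\qquad\|J_U\|_-^2\le C\varepsilon^2L_\lambda,\qquad n^{-1}\mathbb E|\zeta|^2\le C\mathcal N,$$
$$\|p\cdot bq\|_+^2\le2\mathcal N,\qquad\|p\cdot Z\zeta\|_+^2\le C\varepsilon^2\mathcal N,\qquad(J_K,p\cdot bq)\ge\mathcal N/2.$$
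Since $L_\lambda\le C\mathcal N$, it follows for small $\varepsilon$ that
$$\|J\|_-^2\le C\mathcal N,\qquad\|f\|_+^2\le C\mathcal N,\qquad(J,f)\ge(\tfrac12-C\varepsilon)\mathcal N\ge\mathcal N/4. \tag{22}$$

It remains to bound $\mathbb Af$. We have $\mathbb A(p\cdot bq)=-U'(\eta)\cdot\zeta$, and (21) cancels this term. By covariance, $(\mathbb EZ)\nabla$ is an even convolution, so $(\mathbb EZ)\nabla b$ is antisymmetric. What remains is
$$-\mathbb Af=T\operatorname{tr}M^{(1)}+Q[M^{(1)}]+Q[M^{(2)}], \tag{23}$$
$$M^{(1)}=(Z-\mathbb EZ)\nabla b,\qquad M^{(2)}_{xz}=\sum_e(\partial_zZ_{xe})\zeta_e .$$

*The trace.* The entries of $\nabla b$ are bounded by $b_*=\int_k|B_k|\ell_k^{1/2}$. By the Cauchy–Schwarz inequality, $b_*^2\le C\mathcal N\lambda^{d/2}\le C\mathcal N\lambda$. Then (5) and Lemma 3 give
$$\|\operatorname{tr}M^{(1)}\|_-^2=\frac{\operatorname{Var}(\operatorname{tr}M^{(1)})}{n\lambda}\le\frac{C\varepsilon^2b_*^2}{\lambda}\le C\varepsilon^2\mathcal N.$$

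*The matrix $M^{(1)}$.* In the same way, $\mathbb E|\hat M^{(1)}(k',k)|^2\le C\varepsilon^2n^{-1}B_k^2\ell_k$. Each Fourier coefficient of the diagonal has second moment at most $C\varepsilon^2b_*^2$. Lemma 2, applied to the transpose, gives $\|Q[M^{(1)}]\|_-^2\le C\varepsilon^2\mathcal NL_\lambda$.

*The rows of $M^{(2)}$.* Row $x$ equals $\nabla^*y^x$, where $y^x=\sum_e(\nabla_\eta Z_{xe})\zeta_e$. We have $\mathcal E^*(\nabla^*y)\le|y|^2/\gamma$. Schur's test and Lemma 3 give $\sum_x|y^x|^2\le C\varepsilon^2|\zeta|^2$. The rows thus contribute at most $C\varepsilon^2\mathcal N$ in Lemma 2.

*The diagonal of $M^{(2)}$.* Each diagonal entry changes sign under reflection about its site, because $b$ is odd, and so has mean zero. The Fourier coefficient at $\theta$ is $n^{-1/2}\zeta\cdot\phi$, where $\phi_e=\sum_xe^{i\theta\cdot x}\partial_xZ_{xe}$.

The vector $\phi$ is odd in $q$, so it has mean zero. The matrix $\nabla_\eta\phi$ has row and column sums at most $C\varepsilon$. By (5), the Fourier coefficients of $\phi$ have second moments at most $C\varepsilon^2$. Applying (5) to the product gives
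$$\operatorname{Var}(\zeta\cdot\phi)\le C\,\mathbb E|\Omega^{-1/2}b\nabla^*\phi|^2+C\varepsilon^2\,\mathbb E|\zeta|^2\le C\varepsilon^2n\,\mathcal N .$$
The diagonal thus contributes at most $C\varepsilon^2\mathcal NL_\lambda$.

Altogether, $\|\mathbb Af\|_-^2\le C\varepsilon^2\mathcal N(1+L_\lambda)$.

### C. Asymptotic behavior

Insert this bound and (22) in (13), and use (12) with $g=0$. We obtain the following.

**Theorem 3.** *Let $k_0=0$, and let $U$ be as in Sec. II A 2 with $\varepsilon\le\varepsilon_0(\delta,T,\gamma)$. For $d=3$ and $3<\delta<4$,*
$$\widehat C\asymp\lambda^{(\delta-4)/2}.$$
*For $d=2$ and $2<\delta<3$,*
$$\frac{c\,\lambda^{(\delta-4)/2}}{\ln(1/\lambda)}\le\widehat C_-\le\widehat C_+\le C\lambda^{(\delta-4)/2}.$$

The bound $\varepsilon_0$ does not depend on $\lambda$ or $N$. By the Corollary, the conductivity of this nonlinear three-dimensional crystal grows as $t^{(4-\delta)/2}$.

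## V. SUMMARY AND DISCUSSION

The two anomalies found in Ref. [3], without momentum conservation and in three dimensions, do not depend on the solvability of the model. They persist for anharmonic springs, with the same exponents in the ranges of Theorems 1 and 3. When every spring of the pinned chain is anharmonic, the threshold $\delta=5/2$ is still exact.

The pinned result has a simple interpretation. In a harmonic onsite potential the center of mass oscillates freely whatever the interaction, as in Kohn's theorem [16]. The anharmonic force on a long wave is therefore of order $|k|$, and the damping it causes is at most of order $k^2$. Equation (18) is the rigorous form of this picture. An anharmonic onsite potential should damp the $k=0$ mode and remove the anomaly, but we have not proved this.

The results have other limits. They concern the Laplace transform and the time-averaged Green–Kubo integral, and do not give the pointwise decay of $C(t)$. They require $\gamma>0$. The upper and lower exponents in Theorem 2 differ. The unpinned chain, and unpinned crystals with strong anharmonicity, are not covered.

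## APPENDIX A: LATTICE SUMS

*Part (a).* Split $Y_k$ at $|r|=1/\rho$. For $|k|\le\rho$, the near part has root mean square at most $\rho\sum_{|r|\le1/\rho}|r|^{2-\sigma}\le C\rho^{\sigma-d-1}$. We have $Y_0=0$, and at most $Cn\rho^d$ nonzero wave vectors satisfy $|k|\le\rho$. So the near part contributes at most $C\rho^{2\beta_\sigma}$.

By Parseval's identity, $\sum_{|r|>1/\rho}c_re^{ik\cdot r}$ contributes at most $\sum_{|r|>1/\rho}|r|^{2-2\sigma}\le C\rho^{2\beta_\sigma}$.

The remaining term $\sum_{|r|>1/\rho}c_r$ has second moment at most $C\rho^{2\sigma-2d-2}$ if $\sigma>d+1$, by the triangle inequality. Otherwise it is at most $C\rho^{2\beta_\sigma}$ by assumption. Multiplying by $C\rho^d$ gives the first bound. The same two estimates, applied to the full sum, bound $\mathbb E|\sum_rc_r|^2$. The weighted bound follows by summing over dyadic shells, since $\ell_k\asymp|k|^2$.

*Passage to the limit.* The sum $\sum_r|r|^{2-2\sigma}$ converges. Truncating the series for $\Phi^a$ therefore causes a mean-square error that is small uniformly in $N$. Hence sums of $(\Phi^a_k)^2$ against bounded Riemann-integrable weights converge to integrals. If $a_r$ depends on $N$, we use subsequences along which every $a_r$ converges.

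*Part (b).* The upper bound is (a) with $c_r=r_1a_r$, whose symmetric sums vanish. For the lower bound, take a smooth even $\chi$ supported in the unit ball. Choose it so that $\check\chi(y)=\int\chi(k)\cos(k\cdot y)\,d^dk$ is nonnegative everywhere and positive for $|y|\le1$. Then
$$-\int\Phi_k^a\,(\partial_1\chi)(k/\rho)\,d^dk=\frac{\rho^{d+1}}2\sum_rr_1^2a_r\,\check\chi(\rho r)\ge c\rho^{\sigma-1}.$$
The Cauchy–Schwarz inequality gives $\int_{|k|\le\rho}(\Phi_k^a)^2d^dk\ge c\rho^{2\sigma-2-d}$. ∎

## APPENDIX B: QUADRATIC FORMS IN THE MOMENTA

We compare two exchanging particles with two free ones, in the spirit of Ref. [11]. The space of forms $Q[h]$ with symmetric $h(q)$ is invariant under $\mathbb S$. Hence $\|Q[M]\|_-$ is the supremum of $(Q[M],Q[h])/\|Q[h]\|_+$ over this space. Wick's theorem gives
$$(Q[M],Q[h])=\frac{2T^2}n\,\mathbb E\sum_{x,z}M_{xz}h_{xz},\qquad\|Q[h]\|_+^2=\frac{2T^2}n\,\mathbb E\,\mathcal E_2(h),$$
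$$\mathcal E_2(h)=\lambda\sum_{x,z}h_{xz}^2+\gamma\sum_{\{y,y'\}}\Big[2\sum_{x\ne y,y'}(h_{xy}-h_{xy'})^2+(h_{yy}-h_{y'y'})^2\Big],$$
where $\{y,y'\}$ runs over edges. Let $\mathcal E(a)=\lambda|a|^2+\gamma|\nabla a|^2$, which is the form dual to $\mathcal E^*$.

Put $a_x=h_{x,x+e_1}$, and let $h'$ be $h$ with its diagonal replaced by $a$. We claim that
$$\sum_x\mathcal E(h'_{x\,\cdot})+\mathcal E(a)+\mathcal E(\operatorname{diag}h)\le C_d\,\mathcal E_2(h).$$
The only differences on the left that are absent from $\mathcal E_2$ are $h_{x,x\pm e_j}-h_{x,x+e_1}$ and $a_{x+e_j}-a_x$. Each is either zero or a sum of two differences present in $\mathcal E_2$, along the following paths of unordered pairs:

- $\{x,x\pm e_j\}\to\{x,x\pm e_j+e_1\}\to\{x,x+e_1\}$ for $j\ne1$;
- $\{x-e_1,x\}\to\{x-e_1,x+e_1\}\to\{x,x+e_1\}$;
- $\{x,x+e_1\}\to\{x,x+e_1+e_j\}\to\{x+e_j,x+e_1+e_j\}$.

Each step is used a bounded number of times, which proves the claim. Lemma 2 follows by applying the Cauchy–Schwarz inequality to
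$$\sum_{x,z}M_{xz}h_{xz}=\sum_{x,z}M_{xz}h'_{xz}+\sum_xM_{xx}(h_{xx}-a_x).\qquad∎$$

## APPENDIX C: CONSTRUCTION OF THE CORRECTOR

*Step 1.* Put $s=\delta-d\in(0,1)$. We show that
$$R=\Omega^{-1}\nabla^*=\int_0^\infty e^{-t\Omega}\nabla^*dt$$
has absolute row and column sums bounded uniformly in $N$.

The matrix $e^{-t\Omega}$ is the transition matrix of a random walk with jump rates $K_r$. Fix an integer $1\le L<N/2$. The walk contains an independent component that, at rate $cL^{-s}$, makes a jump uniformly distributed in the cube $|r|_\infty\le L$. A unit shift changes this uniform law by $O(1/L)$ in $\ell^1$, and not at all if $2L+1=N$.

The row and column sums of $e^{-t\Omega}\nabla^*$ are therefore at most $C/L+Ce^{-ctL^{-s}}$, with the first term absent if $2L+1=N$. Fix $1<\alpha<1/s$ and choose $L=\min(\lceil t^\alpha\rceil,(N-1)/2)$. For $t\ge1$ the bound becomes $Ct^{-\alpha}+Ce^{-ct^{1-\alpha s}}$, which is integrable. The matrix $\Gamma=\nabla R$ then also has bounded row and column sums.

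*Step 2.* On displacements with zero sum, consider the auxiliary diffusion
$$dq=-\Omega^{-1}F\,dt+\sqrt{2T}\,\Omega^{-1/2}d\mathcal W,$$
where $\mathcal W$ is a Brownian motion. It preserves the Gibbs measure. The differences obey $d\eta=-[\eta+\Gamma U'(\eta)]dt$ plus additive noise, and we use this equation for all $\eta\in\mathbb R^{dn}$.

The Jacobian of this flow over a time $t$ is bounded entrywise by $\exp(-t+\varepsilon t|\Gamma|)$, where $|\Gamma|$ is the matrix of absolute values. For small $\varepsilon$, this matrix has row and column sums at most $e^{-t/2}$.

By Duhamel's formula, the second and third derivatives of the flow are finite sums of time integrals of trees. The lines of these trees are Jacobians, possibly multiplied by $\Gamma$, and the vertices are $U'''$ or $U''''$. Replace each line by its entrywise bound, fix any one external index, and sum over the other indices starting from the remaining ends. Each line then contributes a row or column sum.

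Consequently, the derivatives of $U'(\eta_e(t))$ of orders one to three with respect to $\eta(0)$ have nonrandom entrywise bounds. Their sums with any one index fixed are at most $C\varepsilon(1+t)^2e^{-t/2}$.

*Step 3.* Define
$$h_e(\eta)=\int_0^\infty\mathsf E_\eta\,U'(\eta_e(t))\,dt,\qquad Z_{\cdot\,e}=R\,\nabla_\eta h_e=\Omega^{-1}\nabla_qh_e,$$
where $\mathsf E_\eta$ averages over the diffusion started at $\eta$. The integral converges because the flow is contracting and $U'$ has Gibbs mean zero.

The generator of the diffusion maps $h_e$ to $-U'(\eta_e)$, which is (21). The bounds on $Z$ follow from Steps 1 and 2. Since $h_e$ is odd in $q$, $Z$ is even. Covariance follows from the invariance of the diffusion and of $\sum_eU(\eta_e)$ under translations and reflection. ∎
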